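\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrC}{\mathscr C}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfl}{\mathbf l}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

\title{Mean field singular stochastic PDEs by integration by parts}
\author{Claude}
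\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the well-posedness and propagation of chaos theorem of Bailleul and Moench for fields in mean field interaction driven by a multiplicative Gaussian noise. The proof uses only Young products. It works on every time interval, for all the noises of their class that are no rougher than space white noise. This restriction cannot be removed: for rougher noises of the class we show that the mean field equation may have two solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $n$ real-valued fields on the torus $\bbT^2$, driven by independent copies $\xi^i$ of a random distribution $\xi$ and coupled through their empirical measure,
\begin{equation}\label{EqSystem}
(\partial_t-\Delta)u^{i,n}=f(u^{i,n}_t,\mu^n_t)\,\xi^i+g(u^{i,n}_t,\mu^n_t),\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{u^{j,n}_t}.
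\end{equation}
For large $n$ each field is expected to follow the equation
\begin{equation}\label{EqMF}
(\partial_t-\Delta)u=f\big(u_t,\Law(u_t)\big)\,\xi+g\big(u_t,\Law(u_t)\big).
\end{equation}
The model noise is space white noise. The fields then have H\"older regularity below $1$ and the noise has regularity below $-1$, so their product needs a renormalization.

Paracontrolled calculus \cite{GIP} solves a single equation of this kind up to a random time. Bailleul \& Moench \cite{BM} adapted it to \eqref{EqSystem} and \eqref{EqMF}, in the spirit of the work of Bailleul, Catellier \& Delarue \cite{BCD1,BCD2} on rough differential equations. Their main result, Theorem 1 of \cite{BM}, made precise in Sections 4, 5.3 and 6 there, asserts well-posedness on a deterministic time interval and propagation of chaos. Their argument combines a paracontrolled structure with an additional derivative in the direction of the law, a paralinearization formula, two nested fixed points, and a long non-explosion estimate adapted from Chandra, Feltes \& Weber \cite{CFW} and Shen, Zhu \& Zhu \cite{SZZ}. Esquivel \& Schwarzfischer \cite{ES} have since found a much shorter proof of non-explosion for a scalar equation. It relies on a comparison principle, which the system \eqref{EqSystem} does not have, and it does not control the dependence of the solution on the law.

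We work with the coefficients and noises of \cite{BM}. Fix $2/3<\alpha<1$, $1\le p<\infty$ and $0<T<\infty$.
\begin{itemize}
\item[--] The diffusivity describes either a \emph{pointwise} or a \emph{regular} interaction:
\begin{align}
f(u,\mu)(x)&=\int F\big(u(x),v_1(x),\dots,v_m(x)\big)\,\mu^{\otimes m}(dv_1\dots dv_m),\label{EqPointwise}\\
f(u,\mu)(x)&=\iint F\big(u(x),v(y)\big)\,{\sf k}(x,y)\,dy\,\mu(dv),\label{EqRegular}
\end{align}
with $m\ge1$, $F\in C^3_b$ and ${\sf k}\in C^2$. Linear combinations of functions \eqref{EqPointwise} are again of this form.
\item[--] The drift is $g(u,\mu)(x)={\sf g}(u(x),\mu)$, where $\sf g$ is Lipschitz on $\bbR\times\mathcal P_p(C^\alpha)$, the second factor carrying the Wasserstein distance $W_p$.
\item[--] The noise is centred Gaussian, with $\bbE[(\xi_t,\varphi)(\xi_s,\psi)]={\sf c}(t,s)\langle\psi\star Q,\varphi\rangle_{L^2}$ and
\[
|\widehat Q(\bfk)|\lesssim\langle\bfk\rangle^\eta,\qquad {\sf c}(t,t)+{\sf c}(s,s)-2{\sf c}(t,s)\le|t-s|^{\delta_0},
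\]
for some $\delta_0>0$. Any $\eta<1-\alpha$ is allowed in \cite{BM}. Space white noise has $\eta=0$.
\item[--] The pairs $(\xi^i,u^i_0)$ are independent copies of $(\xi,u_0)$. The well-posedness theorems of \cite{BM} take a deterministic $u_0\in C^\alpha$. We allow any random $u_0$ whose $C^\alpha$ norm has a Gaussian tail.
\end{itemize}
Let $\scrL=\partial_t-\Delta$ and $\xi^\eps=e^{\eps\Delta}\xi$, and set $c^\eps(t)=\bbE[\xi^\eps_t\,\scrL^{-1}(\xi^\eps)_t]$. With $f'$ the derivative of $f$ in its first argument, the renormalized version of \eqref{EqMF} is
\begin{equation}\label{EqRenorm}
\scrL u^\eps=f(u^\eps,\mu^\eps)\,\xi^\eps-c^\eps(f'f)(u^\eps,\mu^\eps)+g(u^\eps,\mu^\eps),\qquad\mu^\eps_t=\Law(u^\eps_t).
\end{equation}

\begin{thm}\label{ThmMain}
Assume $\eta\le0$. Equations \eqref{EqSystem} and \eqref{EqMF} make sense in the setting of Section \ref{SecPointwise}, and the following holds for every $T<\infty$.
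\begin{itemize}
\item[(a)] Equation \eqref{EqMF} has a unique solution $u$ on $[0,T]$, and its $\scrC^\alpha_T$ norm has a Gaussian tail. For every $n$, the system \eqref{EqSystem} has almost surely a unique solution on $[0,T]$. These solutions are the limits in probability, in $\scrC^\alpha_T$, of the solutions of the renormalized equations.
\item[(b)] Let $u^i$ be the solution of \eqref{EqMF} associated with $(\xi^i,u^i_0)$. Then $u^{i,n}\to u^i$ in probability in $C_TC^\alpha$ as $n\to\infty$. In particular the law of $(u^{1,n},\dots,u^{r,n})$ converges to $\Law(u)^{\otimes r}$ for every $r$.
\end{itemize}
\end{thm}

The main theorem of \cite{BM} leaves the choice of a setting free. Ours is different from theirs, but the solution is the limit of the same equations \eqref{EqRenorm}. Continuity with respect to the enhanced noise takes here the form of a H\"older estimate, Proposition \ref{PropStability}.

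Theorem \ref{ThmMain} has no restriction on $T$, but it leaves out the exponents $0<\eta<1-\alpha$. For these exponents the uniqueness statement of \cite{BM} is false.

\begin{thm}\label{ThmCounter}
Let $0<\eta<\min(1-\alpha,1/10)$, and let $\xi$ be the time-independent noise with $\widehat Q(\bfk)=|\bfk|^\eta$. There are $F\in C_c^\infty(\bbR)$ and a Lipschitz function ${\sf g}$ on $\mathcal P_p(C^\alpha)$ such that, for every $T>0$, the equation
\[
\scrL u=F(u)\,\xi+{\sf g}\big(\Law(u_t)\big),\qquad u_0=0,
\]
has two distinct paracontrolled solutions on $[0,T]$, whose paracontrolled norms have moments of all orders.
\end{thm}

The classes of noises increase with $\eta$, so Theorem \ref{ThmMain} covers exactly the values of $\eta$ for which the theorem of \cite{BM} can hold. In this example the law enters only through a deterministic forcing, so the notion of solution is the usual one. What fails in \cite{BM} is the step of Section 5.3 that removes a random Lipschitz constant from the contraction estimate. We prove nothing else for $\eta>0$. In particular we do not decide whether the system has a limit in that range.

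\smallskip

\emph{\S1. Integration by parts.} Write $\xi=h-\dv V$, with $h$ square integrable, and set $X=-\scrL^{-1}\dv V$. If $a$ is the diffusivity then
\[
a\,\xi=-\dv(aV)+\nabla a\cdot V+ah.
\]
The function $w=\nabla u-a\nabla X$ has positive regularity. So, by the chain rule, $\nabla a\cdot V$ involves only Young products and the explicit terms $\nabla X\cdot V$. This replaces the whole paracontrolled machinery. The same integration by parts was used, together with a paracontrolled ansatz, by Chen, Fehrman \& Xu \cite{CFX} in a homogenization problem. It is related to the transformation of Hairer \& Labb\'e \cite{HL}, and $w$ is the generalized gradient of \cite{CFW}.

\smallskip

\emph{\S2. A linear estimate.} For $\eta\le0$ the Littlewood--Paley blocks of $V$ are bounded in $L^8$, with no logarithmic loss. For white noise this is a result of Veraar \cite{Ve}. The regular part of $\nabla a$ is nearly the gradient of a bounded function, and this makes the sum of the $L^8$ norms of its blocks \emph{linear} in the size of the solution. Non-explosion then follows from Gronwall's lemma, for the system as well as for its limit. The proof splits frequencies at a level that depends on the solution, as in \cite{SZZ}, but needs no maximum principle.

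\smallskip

\emph{\S3. Gaussian tails and uniqueness.} By Borell's inequality the splitting can be chosen so that $V$ is bounded by a deterministic constant while $R=\|h\|_{L^2}$ has a Gaussian tail. This use of Cameron--Martin shifts is borrowed from Cass, Litterer \& Lyons \cite{CLL}. Two solutions then separate at a rate of order $R^2$, which is just enough for a truncation argument of Osgood--Yudovich type. The resulting stability estimate is uniform in $n$. It gives existence and uniqueness, and it reduces propagation of chaos to the classical case of a bounded smooth noise.

\medskip

\noindent\textbf{\textit{Organization of this work.}} Section \ref{SecBasics} contains two analytic lemmas. We prove Theorem \ref{ThmMain}(a) in Section \ref{SecPointwise} for pointwise interactions, and in Section \ref{SecRegular} for regular ones. Section \ref{SecChaos} proves Theorem \ref{ThmMain}(b). The Gaussian estimates are in Appendix \ref{AppNoise}. Appendix \ref{AppCounter} proves Theorem \ref{ThmCounter} and is not used elsewhere.

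\medskip

\noindent\textbf{\textit{Notations.}}
\begin{itemize}
\item[--] With $\Delta_j$ the Littlewood--Paley blocks, $\|v\|_{B^s_r}=\sup_j2^{js}\|\Delta_jv\|_{L^r}$. We write $\|v\|_s$ when $r=\infty$, and $C^s$ for the closure of the smooth functions under that norm. We set $C_TE=C([0,T],E)$, $P_t=e^{t\Delta}$ and $\scrL^{-1}(v)_t=\int_0^tP_{t-s}v_s\,ds$. Equations are understood in mild form.
\item[--] For a function $z$ on $[0,t]\times\bbT^2$, $|z|_t$ is its supremum norm and $\|z\|_{\sigma,t}$ its $\sigma$-H\"older norm for the parabolic distance. The space $\scrC^\alpha_T$ consists of the $z\in C_TC^\alpha$ with $\|z\|_{\alpha,T}<\infty$.
\item[--] We fix
\[
\kappa=\frac{1-\alpha}{100}<\frac1{300},\qquad\theta=6\kappa,\qquad\gamma=\frac{1-\alpha}2+\kappa,\qquad\mcW=B^{2\kappa}_{16},\qquad\mcF=B^{-\kappa}_4,
\]
and we measure pairs $(z,w)$ by
\[
[z,w]_t=\|z\|_{\alpha,t}+\sup_{0<s\le t}s^\gamma\|w_s\|_{\mcW}.
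\]
\item[--] Given $\rho\ge1$ and a function $N$ of time, $N^*=\sup_{t\le T}e^{-\rho^2t}N(t)$. Implicit constants never depend on $\rho$.
\end{itemize}

\section{Basics on Young products and the heat flow}\label{SecBasics}

We use the following classical estimates, for which see Chapter 2 of \cite{BaChDa}. The Young product satisfies
\begin{equation}\label{EqYoung}
\|av\|_E\lesssim\|a\|_\theta\|v\|_E\quad(E=B^{-\kappa}_\infty,\ \mcW,\ \mcF),\qquad\|wv\|_{\mcF}\lesssim\|w\|_{\mcW}\|v\|_{-\kappa}.
\end{equation}
For $r\le r'$, $\tau\le T$ and $\sigma=s'-s+2/r-2/r'>0$ one has
\begin{equation}\label{EqHeat}
\|P_\tau v\|_{B^{s'}_{r'}}\lesssim\tau^{-\sigma/2}\|v\|_{B^s_r},
\end{equation}
and one can take the $L^{r'}$ norm on the left when $s'=0$. Also $\scrL^{-1}$ is bounded from $L^\infty_TB^s_r$ to $L^\infty_TB^{s+2}_r$.

Let $H\in C^2_b$, and let $M\ge1$ bound $\|U\|_{\alpha,t}$ and $\|\tilde U\|_{\alpha,t}$, for two vector-valued functions. Since $\theta/\alpha\le9\kappa$, interpolation gives $\|z\|_{\theta,t}\lesssim M^{9\kappa}(|z|_t+M^{-1}\|z\|_{\alpha,t})$. Hence
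\begin{equation}\label{EqComp}
\|H(U)\|_{\theta,t}\lesssim M^{9\kappa},\qquad\|H(U)-H(\tilde U)\|_{\theta,t}\lesssim M^{9\kappa}\big(|U-\tilde U|_t+M^{-1}\|U-\tilde U\|_{\alpha,t}\big).
\end{equation}
The first of these bounds only needs $H\in C^1_b$.

\subsection{A Schauder estimate}

\begin{lem}\label{LemSchauder}
Let $\scrL z=-\dv(aV)+\phi+h$ with initial condition $z_0$. Set $X=-\scrL^{-1}\dv V$ and $w=\nabla z-a\nabla X$. Assume that for all $0<s\le T$
\[
\|a\|_{\theta,s}\sup_{t\le T}\|V_t\|_{-\kappa}\le A_1e^{\rho^2s},\qquad s^\gamma\|\phi_s\|_{\mcF}\le A_2e^{\rho^2s},\qquad\|h_s\|_{L^2}\le A_3e^{\rho^2s}.
\]
Then for all $t\le T$
\begin{align*}
e^{-\rho^2t}[z,w]_t&\lesssim\|z_0\|_\alpha+A_1+\rho^{-1/8}A_2+A_3,\\
e^{-\rho^2t}|z|_t&\lesssim\|z_0\|_\alpha+\rho^{-1+\kappa}A_1+\rho^{-9/8}A_2+\rho^{-1}A_3.
\end{align*}
\end{lem}

\begin{proof}
By linearity we treat the four contributions separately. That of $z_0$ follows from \eqref{EqHeat}, since $2\gamma=1+2\kappa-\alpha$. For the other three, \eqref{EqYoung} and \eqref{EqHeat} give a factor $\tau^{-\sigma/2}$, with the following values of $\sigma$:
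\[
\begin{array}{c|ccc}
v&\|P_\tau v\|_{L^\infty}&\|P_\tau v\|_\alpha&\|\nabla P_\tau v\|_{\mcW}\\\hline
h&1&1+\alpha&15/8+2\kappa\\
\phi&1/2+\kappa&1/2+\kappa+\alpha&11/8+3\kappa\\
\dv(aV)&1+\kappa&1+\kappa+\alpha&
\end{array}
\]
For $\gamma'\in\{0,\gamma\}$ and $\sigma+2\gamma'<2$ one has
\[
\int_0^t(t-s)^{-\sigma/2}s^{-\gamma'}e^{\rho^2s}\,ds\lesssim\rho^{\sigma+2\gamma'-2}e^{\rho^2t}.
\]
We take $\gamma'=\gamma$ for $\phi$ and $\gamma'=0$ otherwise. As $2\gamma=1-\alpha+2\kappa<1/3+2\kappa$, the three exponents of $\rho$ for $\phi$ are at most $-7/6+3\kappa$, $-1/2+3\kappa$ and $-7/24+5\kappa$. Time increments obey the same bound as the $C^\alpha$ norm. Indeed $z_t-z_s$ is $(P_{t-s}-1)z_s$ plus an integral over $r\in[s,t]$, in which we insert $1\le(t-s)^{\alpha/2}(t-r)^{-\alpha/2}$. This proves everything except the bound on $w$ for the source $\dv(aV)$.

For that source we fix $t$ and normalize $\|a\|_{\theta,t}$ and $\sup_s\|V_s\|_{-\kappa}$ to $1$. Let $q_\tau$ be the kernel of $\mathcal Q_\tau=\nabla\dv P_\tau$. Then $w_t=-\int_0^tJ_s\,ds$, where, with $\tau=t-s$,
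\[
J_s=\mathcal Q_\tau(a_sV_s)-a_t\,\mathcal Q_\tau V_s .
\]
So $J_s(x)$ is the pairing of $V_s$ with $\varphi=q_\tau(x-\cdot)\,(a_s-a_t(x))$. We have $\|\varphi\|_{L^1}\lesssim\tau^{-1+3\kappa}$ and $\|\varphi\|_{B^\theta_1}\lesssim\tau^{-1-3\kappa}$, whence
\[
|J_s(x)|\lesssim\sum_j2^{j\kappa}\|\Delta_j\varphi\|_{L^1}\lesssim\|\varphi\|_{L^1}^{5/6}\|\varphi\|_{B^\theta_1}^{1/6}\lesssim\tau^{-1+2\kappa}.
\]
Estimating the two terms of $J_s$ separately gives $\|J_s\|_\theta\lesssim\tau^{-1-7\kappa/2}$. By interpolation $\|J_s\|_{2\kappa}\lesssim\tau^{-1+\kappa/6}$, which is integrable.
\end{proof}

\subsection{A linear estimate}

The next lemma is the reason why solutions do not explode. It concerns functions of space only.

\begin{lem}\label{LemLinear}
Let $H\in C^2_b(\bbR^{m+1})$ and $N\ge1$. Let $U=(U_0,\dots,U_m)$ satisfy $\nabla U_l=Z_l+w_l$, with
\[
\|U_l\|_\alpha\le N,\qquad\|w_l\|_{\mcW}\le N,\qquad\|Z_l\|_{-\kappa}\le N^{1/2}.
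\]
Then $b=\sum_l\partial_lH(U)\,w_l$ satisfies $\|b\cdot V\|_{\mcF}\lesssim N\|V\|_{B^0_8}$.
\end{lem}

\begin{proof}
For given $j$ and $k$, only $O(k+2)$ blocks of $V$ contribute to $\Delta_k(\Delta_jb\cdot V)$. Therefore
\[
\|\Delta_k(b\cdot V)\|_{L^4}\lesssim(k+2)\,\|V\|_{B^0_8}\sum_j\|\Delta_jb\|_{L^8},
\]
and it suffices to bound the last sum by a multiple of $N$.

\emph{Low frequencies.} The chain rule holds for Young products, as $\alpha>1/2$. So $b=\nabla H(U)-\sum_l\partial_lH(U)Z_l$. Since $H$ is bounded, \eqref{EqYoung} and \eqref{EqComp} give
\[
\|\Delta_jb\|_{L^\infty}\lesssim2^j+2^{j\kappa}N^{1/2+9\kappa}.
\]
The sum over $2^j\le N$ is $O(N)$.

\emph{High frequencies.} We have $\|\Delta_j\nabla U\|_{L^{16}}\lesssim N2^{-2\kappa j}+N^{1/2}2^{j\kappa}$. It follows that
\[
\|U(\cdot+y)-U\|_{L^{16}}\lesssim\sum_j\min(|y|,2^{-j})\|\Delta_j\nabla U\|_{L^{16}}\lesssim N|y|+N^{1/2}|y|^{1-\kappa}.
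\]
As $\partial_lH$ is bounded and Lipschitz, and $\|w_l\|_{L^{16}}\lesssim N$, H\"older's inequality gives
\[
\|b(\cdot+y)-b\|_{L^8}\lesssim N|y|^{2\kappa}+N^2|y|+N^{3/2}|y|^{1-\kappa}.
\]
Thus $\|\Delta_jb\|_{L^8}\lesssim N2^{-2\kappa j}+N^22^{-j}+N^{3/2}2^{-j(1-\kappa)}$ for $j\ge0$. The sum over $2^j>N$ is $O(N)$.
\end{proof}

\section{Pointwise interaction in the diffusivity}\label{SecPointwise}

In this section $f$ is given by \eqref{EqPointwise}. Following Tanaka \cite{Ta}, as in \cite{BCD2,BM}, we regard \eqref{EqSystem} and \eqref{EqMF} as one deterministic equation for a family of fields indexed by a standard Borel probability space $(I,\pi)$ of \emph{labels}. For \eqref{EqSystem} this is $\{1,\dots,n\}$ with the uniform measure. For \eqref{EqMF} it is the space of pairs $i=(\xi^i,u_0^i)$, with $\pi$ the law of $(\xi,u_0)$. This $\pi$ has no atom unless $\xi=0$, in which case $c^\eps=0$.

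We set $q=2p$, and write $\|\cdot\|_{L^r(\pi)}$ for norms in the label. Integrals over labels are taken in the sense of distributions.

\subsection{Enhancement of the noise}

\begin{defn}
A \emph{datum} is a measurable family $\bfD=(u_0^i,h^i,V^i,\Xi^{ij})_{i,j\in I}$ with values in $C^\alpha\times C_TL^2\times(C_TC^{-\kappa})^2\times C_T\mcF$. We set $X^i=-\scrL^{-1}\dv V^i$ and
\[
R_i=1+\|u_0^i\|_\alpha+\|h^i\|_{C_TL^2},\qquad|\Xi|_i=\|\Xi^{ii}\|_{C_T\mcF}+\Big(\int\|\Xi^{ij}\|^4_{C_T\mcF}\,\pi(dj)\Big)^{1/4}.
\]
The datum has \emph{size at most $K$} if
\[
\sup_{t\le T}\big(\|V^i_t\|_{-\kappa}+\|V^i_t\|_{B^0_8}\big)+|\Xi|_i\le K\quad\text{for all }i,\qquad\int e^{R_i^2/K}\,\pi(di)\le K.
\]
Writing $\delta$ for the difference between two data, we define $\dist(\bfD,\tilde\bfD)=\|e\|_{L^q(\pi)}$, where
\[
e_i=\|\delta u_0^i\|_\alpha+\|\delta h^i\|_{C_TL^2}+\|\delta V^i\|_{C_TC^{-\kappa}}+|\delta\Xi|_i.
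\]
A datum is \emph{classical} if $V^i$ is bounded in $C_TC^2$ uniformly in $i$, and
\[
\Xi^{ij}=\nabla X^j\cdot V^i-c\,\mathbf 1_{i=j}
\]
for a continuous function $c$ of time. It is \emph{tame} if moreover $h^i$ is bounded in the supremum norm uniformly in $i$. It is \emph{admissible} if it is a limit of tame data which, like the datum itself, have size at most some common $K$.
\end{defn}

Fix a decreasing sequence $0<\eps_k\le2^{-k}$, $k\ge0$. Suppose we are given a splitting $\xi^i=h^i-\dv V^i$ for $\pi$-almost every label of \eqref{EqMF}. Let $\bfD^k$ be the classical datum built from $u_0^i$, $P_{\eps_k}h^i$, $P_{\eps_k}V^i$ and $c=c^{\eps_k}$. Let $\bfD^k_n$ be the random classical datum on $\{1,\dots,n\}$ built in the same way from $n$ independent labels. The next statement is proved in Appendix \ref{AppNoise}.

\begin{prop}\label{PropNoise}
If $\eta\le0$ there are a measurable splitting and constants $K,\nu>0$ with the following properties.
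\begin{itemize}
\item[(i)] The $\bfD^k$ converge to a datum $\bfD=(u_0^i,h^i,V^i,\Xi^{ij})$, and all these data have size at most $K$.
\item[(ii)] For each $n$, almost surely, the $\bfD^k_n$ converge to a datum $\bfD_n$, and all these data have size at most some finite random constant.
\item[(iii)] There are events $\Omega_n$, with $\bbP(\Omega_n)\to1$, on which that constant can be taken equal to $K$, and on which $\|\delta V^i\|_{C_TC^{-\kappa}}+|\delta\Xi|_i\le K2^{-\nu k/2}$ for the pair $(\bfD_n,\bfD^k_n)$, for all $i$ and $k$.
\end{itemize}
\end{prop}

Multiplying $P_{\eps_k}h^i$ by $\mathbf 1_{R_i\le N}$ produces tame data and does not increase the size. Letting $N\to\infty$ shows that $\bfD^k$ and $\bfD^k_n$ are admissible. Taking $N=k$ gives tame data $\check\bfD^k$ and $\check\bfD^k_n$ that converge to $\bfD$ and $\bfD_n$. So these are admissible too.

\subsection{A notion of solution}

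Given a family $(u^i)$ in $\scrC^\alpha_T$, let $\mu_t$ be the law of $u^i_t$ under $\pi$. We use the notations $i_0=i$, $U=(u^{i_0},\dots,u^{i_m})$ and $d\Pi=\pi(di_1)\cdots\pi(di_m)$, and we number the arguments of $F$ from $0$ to $m$. Set
\[
a^i=f(u^i,\mu)=\int F(U)\,d\Pi,\qquad w^i=\nabla u^i-a^i\nabla X^i.
\]

\begin{defn}\label{DefSolution}
A measurable family $(u^i)$ is a \emph{solution} for a datum of finite size if $[u^i,w^i]_T$ belongs to $L^p(\pi)$ and if, for almost every $i$, one has $u^i(0)=u^i_0$ and
\begin{equation}\label{EqSolution}
\scrL u^i=-\dv(a^iV^i)+\phi^i+a^ih^i,
\end{equation}
where
\begin{equation}\label{EqPhi}
\phi^i=\int\sum_{l=0}^m\Big(\big(\partial_lF(U)\,w^{i_l}\big)\cdot V^i+\partial_lF(U)\,a^{i_l}\,\Xi^{i\,i_l}\Big)d\Pi+g(u^i,\mu).
\end{equation}
A solution of \eqref{EqMF} is a solution for $\bfD$. A solution of \eqref{EqSystem} is a solution for $\bfD_n$.
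\end{defn}

All the products here are defined by \eqref{EqYoung}. For a classical datum, with $\xi^i=h^i-\dv V^i$, the chain rule and Leibniz's rule turn \eqref{EqSolution} into
\begin{equation}\label{EqClassical}
\scrL u^i=a^i\xi^i-c\,a^i\int\sum_{l=0}^m\mathbf 1_{i_l=i}\,\partial_lF(U)\,d\Pi+g(u^i,\mu).
\end{equation}
Conversely, a solution of \eqref{EqClassical} in $L^p(\pi;C_TC^\alpha)$ is a solution in the sense of Definition \ref{DefSolution}. Indeed the right hand side belongs to $L^p(\pi;L^\infty_TL^2)$, so Lemma \ref{LemSchauder} bounds $[u^i,\nabla u^i]_T$, while \eqref{EqYoung} bounds $a^i\nabla X^i$ in $\mcW$.

For $\bfD^k$ only the term $l=0$ survives in \eqref{EqClassical}, and we get \eqref{EqRenorm}. For $\bfD_n^k$ the integral in \eqref{EqClassical} is the total derivative of $f(u^i,\mu^n)$ with respect to $u^i$. We then get the usual renormalization of \eqref{EqSystem}, seen as a system of $n$ singular equations.

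\subsection{Solving the equation}

The constants in the next two propositions depend only on $\alpha,p,T,F,{\sf g}$ and $K$. They do not depend on $(I,\pi)$.

\begin{prop}\label{PropApriori}
Any solution for a datum of size at most $K$ satisfies $[u^i,w^i]_T\lesssim R_i$ for almost every $i$.
\end{prop}

\begin{proof}
Set $G_i(t)=[u^i,w^i]_t$ and $M_i(t)=1+G_i(t)+\|G(t)\|_{L^p(\pi)}$. By \eqref{EqComp} and Jensen's inequality, $\|a^i\|_{\theta,s}\lesssim M_i(s)^{9\kappa}$. Hence also $\|a^i_s\nabla X^i_s\|_{-\kappa}\lesssim M_i(s)^{9\kappa}$.

We can therefore apply Lemma \ref{LemLinear} at time $s$, with $H=F$, $Z_l=a^{i_l}\nabla X^{i_l}$ and $N$ a large multiple of $s^{-\gamma}\sum_lM_{i_l}(s)$. After integration, it bounds the terms of \eqref{EqPhi} that contain $V^i$ by a multiple of $s^{-\gamma}M_i(s)$ in $\mcF$. The terms that contain $\Xi$ are bounded by a multiple of
\[
\int\Big(\sum_lM_{i_l}(s)\Big)^{18\kappa}\sum_l\|\Xi^{i\,i_l}\|_{C_T\mcF}\,d\Pi\lesssim M_i(s),
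\]
by the Cauchy--Schwarz inequality. The drift is also $O(M_i(s))$. Thus $s^\gamma\|\phi^i_s\|_{\mcF}\lesssim M_i(s)$. Since $a^i$ is bounded, Lemma \ref{LemSchauder} gives
\[
G_i^*\lesssim R_i+(M_i^*)^{9\kappa}+\rho^{-1/8}M_i^*.
\]
For a fixed large $\rho$, Young's inequality yields $G_i^*\le CR_i+\frac14\big(G_i^*+\|G^*\|_{L^p(\pi)}\big)$. Taking $L^p(\pi)$ norms shows that $\|G^*\|_{L^p(\pi)}\lesssim1$, and then $G_i^*\lesssim R_i$.
\end{proof}

\begin{prop}\label{PropStability}
There is $\vartheta>0$ such that any two solutions, for data $\bfD$ and $\tilde\bfD$ of size at most $K$ on the same label space, satisfy
\[
\big\|[u-\tilde u,w-\tilde w]_T\big\|_{L^q(\pi)}\lesssim\dist(\bfD,\tilde\bfD)^\vartheta.
\]
\end{prop}

\begin{proof}
Write $\delta$ for differences, and let $R_i$ now be the larger of its two values. For $\rho\ge1$ set
\[
D_i(t)=|\delta u^i|_t+\rho^{-1}[\delta u^i,\delta w^i]_t,\qquad S_i=D_i^*+\|D^*\|_{L^q(\pi)}+e_i.
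\]
Proposition \ref{PropApriori} gives $D_i(T)\lesssim R_i$, so $S_i$ is finite.

\smallskip

\emph{Step 1: Labels with a moderate noise.} Fix $i$ with $R_i\le\rho$. Set
\[
{\sf R}=R_{i_1}+\dots+R_{i_m},\qquad{\sf D}(s)=\sum_{l=0}^mD_{i_l}(s)+\|D(s)\|_{L^q(\pi)}.
\]
All the moments of $\sf R$ are bounded, and for $0\le l\le m$ we have
\[
[u^{i_l},w^{i_l}]_T+[\tilde u^{i_l},\tilde w^{i_l}]_T\lesssim\rho\,{\sf R},\qquad s^\gamma\|\delta w^{i_l}_s\|_{\mcW}\le\rho\,{\sf D}(s).
\]
Let $B$ be one of $F(U)$, $\partial_lF(U)$ and $a^{i_l}$. Then
\[
\|B\|_{\theta,s}+\|\tilde B\|_{\theta,s}\lesssim\rho^{9\kappa}\,{\sf R},\qquad\|\delta B\|_{\theta,s}\lesssim\rho^{9\kappa}\,{\sf R}\,{\sf D}(s).
\]
For the first two choices of $B$ this is \eqref{EqComp} with $M$ a multiple of $\rho{\sf R}$. For $a^{i_l}$ one takes for $M$ a multiple of $\rho{\sf R}{\sf R}'$, where ${\sf R}'$ is the analogue of ${\sf R}$ for the labels in the definition of $a^{i_l}$, and integrates over these labels.

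Each term in the integrand of \eqref{EqPhi} is a product of three factors. By \eqref{EqYoung}, the difference of the $l$-th terms has $\mcF$ norm at most a multiple of
\[
s^{-\gamma}\rho^{1+9\kappa}\,{\sf R}^2\Big(\big(1+\|\Xi^{i\,i_l}\|_{C_T\mcF}\big){\sf D}(s)+\|\delta V^i\|_{C_TC^{-\kappa}}+\|\delta\Xi^{i\,i_l}\|_{C_T\mcF}\Big).
\]
We integrate, using H\"older's inequality with exponents $4,4,2$. The drifts differ by at most a multiple of $D_i(s)+\rho\|D(s)\|_{L^q(\pi)}$. Finally $|\delta a^i|_s\lesssim D_i(s)+\|D(s)\|_{L^q(\pi)}$. Altogether
\begin{equation}\label{EqDifferences}
\begin{gathered}
\|\delta a^i\|_{\theta,s}+\|\tilde a^i\|_{\theta,s}\|\delta V^i\|_{C_TC^{-\kappa}}\lesssim\rho^{9\kappa}S_i\,e^{\rho^2s},\\
s^\gamma\|\delta\phi^i_s\|_{\mcF}\lesssim\rho^{1+9\kappa}S_i\,e^{\rho^2s},\qquad\|\delta(a^ih^i)_s\|_{L^2}\lesssim R_iS_i\,e^{\rho^2s}.
\end{gathered}
\end{equation}
Write $\delta(a^iV^i)=\delta a^i\,V^i+\tilde a^i\,\delta V^i$ and $\delta w^i=\nabla\delta u^i-\delta a^i\,\nabla X^i-\tilde a^i\,\nabla\delta X^i$. Applying Lemma \ref{LemSchauder} to each of the two pieces, we get
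\[
D_i^*\lesssim e_i+\big(\rho^{-1+10\kappa}+\rho^{-1/8+9\kappa}+R_i/\rho\big)S_i.
\]
So there is a constant $L\ge1$ such that, for $\rho\ge L$,
\[
D_i^*\le Ce_i+\tfrac13\|D^*\|_{L^q(\pi)}\qquad\text{whenever }R_i\le\rho/L.
\]

\emph{Step 2: The other labels are rare.} For any label and any $t_0\in[0,T]$ we have $D_i^*\le D_i(t_0)+Ce^{-\rho^2t_0}R_i$, because $D_i$ is non-decreasing. The Gaussian tail of $R$ provides $\tau>0$ such that $\|R\,\mathbf 1_{R>\rho/L}\|_{L^q(\pi)}\lesssim e^{-2\tau\rho^2}$. Set
\[
y(t)=\dist(\bfD,\tilde\bfD)+\big\|[\delta u,\delta w]_t\big\|_{L^q(\pi)}.
\]
Adding the contributions of the two kinds of labels gives $\|D^*\|_{L^q(\pi)}\lesssim y(t_0)+e^{-\rho^2(t_0+2\tau)}$. Hence, for $t=\min(t_0+\tau,T)$ and all $\rho\ge L$,
\[
y(t)\lesssim\rho\,e^{\rho^2T}y(t_0)+\rho\,e^{-\tau\rho^2}.
\]
If $y(t_0)$ is small we choose $\rho$ by $e^{-(T+\tau)\rho^2}=y(t_0)$, or let $\rho\to\infty$ if $y(t_0)=0$. Otherwise we use the fact that $y$ is bounded. In all cases $y(t)\lesssim y(t_0)^{\tau/(2T+2\tau)}$. Since $y(0)\lesssim\dist(\bfD,\tilde\bfD)$, we conclude by iterating $\lceil T/\tau\rceil$ times.
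\end{proof}

\begin{thm}\label{ThmDeterministic}
Every admissible datum has a unique solution on $[0,T]$.
\end{thm}

\begin{proof}
Uniqueness follows from Proposition \ref{PropStability}. For a tame datum, the right hand side of \eqref{EqClassical} is a globally Lipschitz map from $L^p(\pi;C^\alpha)$ to $L^p(\pi;L^\infty)$, uniformly in time. Since $\|P_\tau v\|_\alpha\lesssim\tau^{-\alpha/2}\|v\|_{L^\infty}$, Picard iteration gives a solution in $L^p(\pi;C_TC^\alpha)$.

Now take tame data of bounded size converging to the given datum. By Proposition \ref{PropStability} the corresponding pairs $(u,w)$ form a Cauchy sequence for the norm $\|[\cdot,\cdot]_T\|_{L^q(\pi)}$. Along a subsequence, these pairs and the data converge for almost every label, and the limit pair obeys the bound of Proposition \ref{PropApriori}. The estimates \eqref{EqDifferences} use only that bound and not the equation. For each fixed $i$, with $\rho>R_i$, they allow us to pass to the limit in \eqref{EqSolution} and in the identity $w^i=\nabla u^i-a^i\nabla X^i$.
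\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
Apply Theorem \ref{ThmDeterministic} to $\bfD$ and $\bfD_n$. The Gaussian tail comes from Proposition \ref{PropApriori}. By Proposition \ref{PropStability}, the solutions of the renormalized equations converge to these solutions along $(\eps_k)$, in $L^q$ for \eqref{EqMF} and almost surely for \eqref{EqSystem}.

The renormalized equations do not involve the splitting. Moreover, any two sequences tending to $0$ have subsequences that interlace into one sequence $(\eps_k)$ of the required kind. So the whole family converges in probability as $\eps\to0$, and the solutions depend neither on the splitting nor on $(\eps_k)$.
\end{proof}

\section{Regular interaction in the diffusivity}\label{SecRegular}

The diffusivity \eqref{EqRegular} fits in the same scheme. We have $a^i=\int\widehat F(U)\,d\Pi$, now with $d\Pi=\pi(dj)\,dy$ and
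\[
U(t,x)=\big(u^i_t(x),\,u^j_t(y),\,{\sf k}(x,y)\big),\qquad\widehat F(U)=F(U_0,U_1)\,U_2.
\]
After a cut-off outside the range of $\sf k$, the function $\widehat F$ is $C^3_b$. As functions of $x$ we have $\nabla U_1=0$, while $\nabla U_2=\nabla_x{\sf k}(\cdot,y)$ is bounded in $\mcW$. We therefore define $\phi^i$ by \eqref{EqPhi} with $\widehat F$ in place of $F$, replacing the pair $(a^{i_l},w^{i_l})$ by $(0,0)$ for $l=1$ and by $(0,\nabla_x{\sf k}(\cdot,y))$ for $l=2$.

The proofs of Section \ref{SecPointwise} use only upper bounds on $U_l$, on these pairs, and on their differences. The bounds for $u^j$ imply those for $U_1$, and $U_2$ is a fixed function. So the proofs apply unchanged. Only the diagonal terms $\Xi^{ii}$ occur, and the counterterm in \eqref{EqClassical} is $c\,(f'f)(u^i,\mu)$ for both \eqref{EqSystem} and \eqref{EqMF}.

\section{Propagation of chaos}\label{SecChaos}

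We prove Theorem \ref{ThmMain}(b) for both kinds of interaction, writing $\|\cdot\|$ for the norm of $C_TC^\alpha$. Let $v^{i,n,k}$ be the solution for the tame datum $\check\bfD^k_n$. Let $v^{i,k}$ be the solution for $\check\bfD^k$, evaluated at the random label $(\xi^i,u_0^i)$. For each $k$ the $v^{i,k}$ are independent and identically distributed.

\smallskip

\emph{Step 1: Approximation, uniformly in $n$.} On $\Omega_n$ we have
\[
\dist(\bfD_n,\check\bfD_n^k)\le K2^{-\nu k/2}+\Big(\frac1n\sum_{i=1}^n\big\|h^i-\mathbf 1_{R_i\le k}P_{\eps_k}h^i\big\|^q_{C_TL^2}\Big)^{1/q}.
\]
The $q$-th moment of the last term does not depend on $n$, and it tends to $0$ as $k\to\infty$ by dominated convergence. Proposition \ref{PropStability}, applied on both label spaces, shows that
\[
\omega_k=\sup_n\bbE\Big[\mathbf 1_{\Omega_n}\frac1n\sum_{i=1}^n\|u^{i,n}-v^{i,n,k}\|\Big]+\bbE\|u^1-v^{1,k}\|
\]
tends to $0$ as $k\to\infty$.

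\smallskip

\emph{Step 2: Bounded noise.} Fix $k$. We use Sznitman's coupling argument \cite{Sz}. The terms $l\ge1$ in \eqref{EqClassical} are $O(1/n)$ for the system. Up to this error, $v^{i,n,k}$ and $v^{i,k}$ solve the same equation, the first with the empirical measure and the second with the law of $v^{1,k}$. The right hand side of that equation is Lipschitz from $C^\alpha\times\mathcal P_p(C^\alpha)$ to $L^\infty$, with a deterministic constant.

Let $r_n$ be the $p$-Wasserstein distance on $C_TC^\alpha$ between $\frac1n\sum_i\delta_{v^{i,k}}$ and $\Law(v^{1,k})$. This space is separable, so $r_n\to0$ almost surely by the law of large numbers. The function $x_n(t)=\max_i\|v_t^{i,n,k}-v_t^{i,k}\|_\alpha$ satisfies
\[
x_n(t)\le C_k\int_0^t(t-s)^{-\alpha/2}\big(x_n(s)+r_n+1/n\big)\,ds.
\]
By Gronwall's lemma, $\sup_tx_n(t)\to0$ almost surely.

\smallskip

By exchangeability and the two steps,
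\[
\limsup_n\bbE\big[1\wedge\|u^{1,n}-u^1\|\big]=\limsup_n\bbE\Big[\frac1n\sum_{i=1}^n1\wedge\|u^{i,n}-u^i\|\Big]\le\omega_k.
\]
Letting $k\to\infty$ completes the proof of Theorem \ref{ThmMain}.\qed

\appendix

\section{Splitting and enhancing the noise}\label{AppNoise}

We prove Proposition \ref{PropNoise}. We use the following facts about a centred Gaussian variable $\xi$ in a separable Banach space, with Cameron--Martin space $\mcH$ (see \cite{Bo}).
\begin{itemize}
\item[--] The unit ball $\mathcal B$ of $\mcH$ is compact in the Banach space.
\item[--] If $\mcA$ is compact and $\bbP(\xi\in\mcA)\ge1/2$, then $\bbP(\xi\notin\mcA+r\mathcal B)\le e^{-r^2/2}$ (Borell's inequality).
\item[--] A measurable function of $\xi$ that is $\sigma$-Lipschitz in the directions of $\mcH$ has variance at most $\sigma^2$.
\item[--] All the moments of a variable in a fixed Wiener chaos are equivalent.
\end{itemize}
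Here $\widehat Q$ is bounded. So for $\ell\in\mcH$ the Cauchy--Schwarz inequality gives $|(\ell_t,\varphi)|\lesssim|\ell|_{\mcH}\|\varphi\|_{L^2}$, and the same bound with a factor $|t-s|^{\delta_0/2}$ for $\ell_t-\ell_s$. Hence $\|\ell\|_{C_TL^2}\lesssim|\ell|_{\mcH}$.

For $\zeta\in C_TC^{\alpha-2}$, with spatial mean $\bar\zeta$, set
\[
V(\zeta)=\nabla(-\Delta)^{-1}(\zeta-\bar\zeta),\qquad X(\zeta)=\scrL^{-1}(\zeta-\bar\zeta),\qquad\Xi^\eps(\zeta,\zeta')=\nabla X(P_\eps\zeta')\cdot V(P_\eps\zeta).
\]

\emph{Step 1: First order.} The Gaussian variable $\Delta_jV(\xi)_t(x)$ has variance $O(1)$, and its time increments have variance $O(|t-s|^{\delta_0})$, uniformly in $j$. By Kolmogorov's criterion, $\bbE\|\Delta_jV(\xi)\|^r_{C_TL^r}\lesssim1$ for all finite $r$. With Bernstein's inequality this shows that $V(\xi)\in C_TC^{-\kappa/2}$ almost surely. The mean $\bar\xi$ is continuous by the same criterion, so $\xi\in C_TC^{\alpha-2}$.

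The variables $Z_j=\|\Delta_jV(\xi)\|_{C_TL^8}$ have bounded means. They are $O(2^{-j/4})$-Lipschitz in the directions of $\mcH$, since $\|\Delta_jV(\ell)_t\|_{L^8}\lesssim2^{-j/4}\|\ell_t\|_{L^2}$. So their variances are summable, and almost surely
\[
\sup_t\|V(\xi)_t\|_{B^0_8}=\sup_jZ_j<\infty.
\]

\emph{Step 2: Second order.} Let $0<\varsigma<1$. Let $Y,Y'$ be smooth, centred, jointly Gaussian and jointly stationary fields on $\bbT^2$, whose Fourier coefficients have variances at most $\sigma^2\langle\bfk\rangle^{-2+\varsigma}$ and $\sigma'^2\langle\bfk\rangle^{-2+\varsigma}$. Wick's formula gives
\begin{equation}\label{EqWick}
\operatorname{Var}\big(\Delta_j(YY')(x)\big)\lesssim\sigma^2\sigma'^2\sum_{|\bfk+\bfl|\lesssim2^j}\langle\bfk\rangle^{-2+\varsigma}\langle\bfl\rangle^{-2+\varsigma}\lesssim\sigma^2\sigma'^2\,2^{2\varsigma j}.
\end{equation}
For $\varsigma=\kappa/2$, it follows that $\|YY'-\bbE[YY']\|_{\mcF}$ is $O(\sigma\sigma')$ in every $L^r(\bbP)$.

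Let $\nu=\min(\kappa/16,\delta_0/2)$. The Fourier coefficients of $V(\xi)_t$ and $\nabla X(\xi)_t$ have standard deviation $O(|\bfk|^{-1})$. For their time increments it is $O(|t-s|^\nu|\bfk|^{-1+2\nu})$. In the case of $X$ this comes from interpolating the bounds $|\bfk|^{-2}$ and $|t-s|$ on its increments. For $\eps'\le\eps$, applying $P_\eps-P_{\eps'}$ adds a factor at most $\eps^\nu|\bfk|^{2\nu}$.

Let $\xi'$ be an independent copy of $\xi$, and let $Z^\eps$ be either $\Xi^\eps(\xi,\xi')$ or $\Xi^\eps(\xi,\xi)-c^\eps$. The first is centred. By an integration by parts, the mean of the second is $-\bbE[\bar\xi_t\int_0^t\bar\xi_s\,ds]$, which is continuous and does not depend on $\eps$. We apply \eqref{EqWick} to the above fields and their increments. By Kolmogorov's criterion, $\|Z^\eps-Z^{\eps'}\|_{C_T\mcF}$ is $O(\eps^\nu)$ in every $L^r(\bbP)$. Therefore
\[
\|Z^{\eps_0}\|_{C_T\mcF}+\sum_k2^{\nu k/2}\|Z^{\eps_{k+1}}-Z^{\eps_k}\|_{C_T\mcF}
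\]
has moments of all orders. We denote this quantity by $\Theta(\xi,\xi')$ in the first case and by $\Theta_0(\xi)$ in the second.

\smallskip

\emph{Step 3: The splitting.} By Steps 1 and 2, Fubini's theorem and inner regularity, there is a compact set $\mcA\subset C_TC^{\alpha-2}$ with $\bbP(\xi\in\mcA)\ge1/2$ on which
\[
\sup_t\big(|\bar\zeta_t|+\|V(\zeta)_t\|_{-\kappa/2}+\|V(\zeta)_t\|_{B^0_8}\big)+\Theta_0(\zeta)+\bbE\big[\Theta(\zeta,\xi')^{16}\big]
\]
is bounded. Let $r_i$ be the least integer such that $\xi^i\in\mcA+r_i\mathcal B$. It has a Gaussian tail, by Borell's inequality. A continuous surjection between compact metric spaces has a Borel right inverse. So we can write $\xi^i=\zeta^i+\ell^i$, with $\zeta^i\in\mcA$ and $|\ell^i|_{\mcH}\le r_i$, measurably in $\xi^i$. We set
\[
V^i=V(\zeta^i),\qquad h^i=\ell^i+\bar\zeta^i.
\]
Then $\xi^i=h^i-\dv V^i$, and $R_i$ has a Gaussian tail. The $V^i$ and the diagonal terms $\Xi^{\eps_k}(\zeta^i,\zeta^i)-c^{\eps_k}$ satisfy the required bounds. Their approximations converge at the rate $2^{-\nu k/2}$, uniformly in $i$. Also $P_{\eps_k}h^i\to h^i$ in $C_TL^2$, with domination by $R_i$.

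For $j\ne i$ we write
\[
\Xi^{\eps_k}(\zeta^i,\zeta^j)=\Xi^{\eps_k}(\zeta^i,\xi^j)-\Xi^{\eps_k}(\zeta^i,\ell^j).
\]
The last term is a Young product, because $\nabla X(\ell^j)$ is $O(r_j)$ in $B^1_2\subset B^{1/8}_{16}$. Set $\Theta^{ij}=\Theta(\zeta^i,\xi^j)+r_j$. When $\Theta^{ij}$ is finite, the left hand side converges in $C_T\mcF$ to some $\Xi^{ij}$, and
\[
\|\Xi^{\eps_k}(\zeta^i,\zeta^j)\|_{C_T\mcF}+2^{\nu k/2}\|\Xi^{\eps_k}(\zeta^i,\zeta^j)-\Xi^{ij}\|_{C_T\mcF}\lesssim\Theta^{ij}.
\]
Otherwise we set $\Xi^{ij}=0$. The sixteenth moment of $\Theta^{ij}$ in the label $j$ is bounded uniformly in $i$. This proves (i) and (ii).

For (iii), condition on the $i$-th label. The variables $(\Theta^{ij})^4$, $j\ne i$, are then independent, with bounded fourth moments. For $C$ large enough, Markov's inequality for the fourth moment of their centred sum gives
\[
\bbP\Big(\frac1n\sum_{j\ne i}(\Theta^{ij})^4>C\Big)\lesssim n^{-2}.
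\]
Let $\Omega_n$ be the event that none of these $n$ events occurs and that $\frac1n\sum_ie^{R_i^2/K}\le K$. For $K$ large enough, $\bbP(\Omega_n)\to1$ by a union bound and the law of large numbers.\qed

\section{Proof of Theorem \ref{ThmCounter}}\label{AppCounter}

Take $F\in C_c^\infty(\bbR)$ with $F(r)=r$ on $[-1,1]$, and
\[
{\sf g}(\mu)=\int\big(1\wedge\|v\|_{L^\infty}\big)\,\mu(dv).
\]
Then $u=0$ is a solution. We build another one, which is fed by the rare noises for which $0$ is very unstable.

We use the following known facts about the scalar equation $\scrL u=F(u)\xi+{\sf m}(t)$, $u_0=0$, where ${\sf m}:[0,T]\to[0,1]$ is deterministic and continuous. It has a unique paracontrolled solution $u[{\sf m}]$ on $[0,T]$. Its paracontrolled norm, and with it $\|u[{\sf m}]\|_{\alpha,T}$, is bounded by a polynomial in the norm of the enhanced noise, uniformly in $\sf m$. It is the limit in probability of the solutions of
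\begin{equation}\label{EqFrozen}
\scrL u^\eps=F(u^\eps)\,\xi^\eps-c^\eps(t)(F'F)(u^\eps)+{\sf m}(t),\qquad u^\eps_0=0.
\end{equation}
See \cite[Section 5]{GIP} for the local theory, and \cite[Theorem 1.2 and Remark 1.3]{SZZ} for the global bound, with $\sf m$ as a second noise with coefficient $1$. This is also the equation with frozen law of \cite[Section 4]{BM}. It suffices to find a non-zero fixed point of the map
\[
\Gamma({\sf m})(t)=\bbE\big[1\wedge\|u[{\sf m}]_t\|_{L^\infty}\big].
\]

\emph{Step 1: The principal eigenvalue has a heavy tail.} Set $Y=(-\Delta)^{-1}\xi^\eps$ and $\bar c^\eps=\bbE|\nabla Y|^2$. Computing in Fourier variables, $\bar c^\eps\ge c^\eps(t)$ for all $t$. Let $\Lambda^\eps$ be the largest eigenvalue of $\Delta+\xi^\eps-\bar c^\eps$. We claim that for large $\lambda$
\begin{equation}\label{EqTail}
\liminf_{\eps\to0}\bbP(\Lambda^\eps\ge\lambda)\ge\tfrac14\exp\big(-C\lambda^{1-\eta/2}\big).
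\end{equation}
Tails of this kind are known for white noise \cite{AC,La}. We give a direct proof.

By a variance computation and \eqref{EqWick} with $\varsigma=\eta$, there is $K$ such that the set $E_\eps$ of noises satisfying
\[
\|Y\|_{2/3}+\big\||\nabla Y|^2-\bar c^\eps\big\|_{-1/2}\le K
\]
has probability at least $1/2$ for all $\eps$. Fix $\chi_0,h_0\in C_c^\infty(\bbR^2)$ with $\chi_0\neq0$, $\int h_0=0$, and $h_0=1$ on the support of $\chi_0$. For small $r$ and a constant $M$, set $\chi=\chi_0(\cdot/r)$ and $h=Mr^{-2}h_0(\cdot/r)$.

Suppose that $\xi=\zeta+h$ with $\zeta\in E_\eps$, and let $Y$ be built from $\zeta$. For $\varphi=e^Y\chi$, an integration by parts gives
\[
\int(\xi^\eps-\bar c^\eps)\varphi^2-|\nabla\varphi|^2=\int e^{2Y}\Big(\big(|\nabla Y|^2-\bar c^\eps+P_\eps h\big)\chi^2-|\nabla\chi|^2\Big).
\]
The norms $\|\chi^2\|_{W^{1,1}}$ and $\|\nabla\chi\|_{L^2}$ are bounded uniformly in $r$. For small $\eps$ we have $P_\eps h\ge Mr^{-2}/2$ on the support of $\chi$. So the right hand side is at least $M/C_K-C_K$, which exceeds $1$ for a suitable $M$ depending only on $K$. As $\int\varphi^2\lesssim r^2$, we get $\Lambda^\eps\gtrsim r^{-2}$.

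Finally $|h|^2_{\mcH}\simeq\sum_{\bfk\ne0}|\bfk|^{-\eta}|\widehat h(\bfk)|^2\lesssim r^{\eta-2}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
\bbP(\xi-h\in E_\eps)\ge\bbP(\xi\in E_\eps)^2\,e^{-|h|^2_{\mcH}}.
\]
This proves \eqref{EqTail}.

\smallskip

\emph{Step 2: A lower bound.} Set $\beta=2/\eta$, and suppose that ${\sf m}(s)\ge e^{-s^{-\beta}}$ on $(0,t]$, with $t\le1$. Let $\psi>0$ be the principal eigenfunction, normalized by $\max\psi=1$, and set
\[
y(s)=\int_0^se^{\Lambda^\eps(s-s')}\,{\sf m}(s')\,ds'.
\]
If $\Lambda^\eps\ge Ct^{-\beta-1}$ with $C$ large, then $y$ is increasing and
\[
y(t)\ge\tfrac t4\exp\big(\Lambda^\eps t/2-(4/t)^\beta\big)\ge1.
\]
On $[0,t]$ the function $\underline u_s=y(s)\psi/y(t)$ then takes its values in $[0,1]$, where $F$ is linear, and
\[
\scrL\underline u=(\xi^\eps-\bar c^\eps)\,\underline u+{\sf m}\,\psi/y(t)\le(\xi^\eps-c^\eps)\,\underline u+{\sf m}.
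\]
So $\underline u$ is a subsolution of \eqref{EqFrozen}, and $\|u^\eps_t\|_{L^\infty}\ge1$. We let $\eps\to0$ and use \eqref{EqTail}. Since $(\beta+1)(1-\eta/2)=\beta-\eta/2$, there is $T_1>0$, independent of $\sf m$, such that for $t\le T_1$
\[
\Gamma({\sf m})(t)\ge\tfrac14\exp\big(-Ct^{-\beta+\eta/2}\big)\ge e^{-t^{-\beta}}.
\]

\emph{Step 3: A fixed point.} The comparison principle for \eqref{EqFrozen} shows that $u[{\sf m}]$ is non-negative and non-decreasing in $\sf m$. So $\Gamma$ preserves the order. By the moment bound, all the functions $\Gamma({\sf m})$ are $\alpha/2$-H\"older with a common constant $L$.

Consider the functions ${\sf m}:[0,T]\to[0,1]$ that have this H\"older constant and satisfy ${\sf m}(t)\ge e^{-t^{-\beta}}$ for $0<t\le\min(T,T_1)$. They form a complete lattice, which $\Gamma$ maps into itself by Step 2. The Knaster--Tarski theorem provides a fixed point ${\sf m}_*$, and $u[{\sf m}_*]$ is a non-zero solution.\qed

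\end{document}
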